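# The Complexity of Coalition-Proof Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players reach a non-binding agreement, and a coalition can upset it only by a deviation that none of its own subcoalitions would upset in turn. For every number $n\ge3$ of players, we determine the complexity of checking that an agreement in a finite game is coalition-proof. For correlated agreements, the problem is complete for level $n-2$ of the real polynomial hierarchy; for mixed strategies, it takes one more block of quantifiers, whose variables enter linearly. Deciding whether a three-player game has a coalition-proof correlated equilibrium is $\exists\forall\mathbb R$-complete.

## 1 Introduction

Stability against joint deviations has been studied since Aumann [1], whose strong equilibrium rules out every deviation that benefits all members of a coalition. Bernheim, Peleg, and Whinston [3] argued that a deviation should count only if it is itself self-enforcing. This led to coalition-proof Nash equilibrium and to its correlated version, due to Moreno and Wooders [17].

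The requirement is natural when nobody can commit. Firms that plan to leave a cartel together must expect some of their partners to make a further side deal. That deal, in turn, is a threat only if it would hold. Such reasoning is a standard way to select equilibria, e.g., in menu auctions [4].

Our goal is to find the computational cost of this reasoning. How hard is it to check that a given agreement is coalition-proof? How hard is it to decide whether one exists? For strong equilibrium and any fixed $n\ge3$, the first problem is polynomial [8] and the second is $\exists\mathbb R$-complete [5]. To our knowledge, both questions were open for coalition-proofness, even with three players.

We settle the first question for all $n$ and both concepts (Theorem 3.1). Each additional player contributes exactly one alternation of quantifiers over the reals. Thus the recursion in the definition cannot be shortened unless the real polynomial hierarchy collapses.

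For existence, we give bounds that are one level apart for every $n$ (Theorem 4.1). For correlated agreements among three players, we close the gap (Theorem 4.2). The upper bound turns out to be the right one, although the grand coalition compares agreements through just three numbers, the payoffs.

### 1.1 Related work

**Coalition-proofness.** Other versions with correlation are proposed by Milgrom and Roberts [16] and Bloch and Dutta [6]; we do not treat them. Kapron and Samieefar [12] discuss coalition-proofness from a computational perspective and note that its relation to Nash equilibrium is less clear beyond two players. Liu et al. [14] show that coalition-proof coarse correlated equilibria may fail to exist.

**Complexity of strong equilibrium.** The closest results are those of Gatti et al. [8] and Berthelsen and Hansen [5] mentioned above. There, deviations need not be self-enforcing, and the complexity class does not grow with the number of players.

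**Hierarchies.** Jeroslow [10] showed that multilevel linear programs climb the Boolean polynomial hierarchy. Schaefer and Štefankovič [18] give normal forms for its real counterpart, and Jungeblut et al. [11] place the Hausdorff distance at the second level. Meiburg [15] shows that every fixed level lies in the counting hierarchy.

**Techniques.** Letting a player bet on the sign of an equation is a device used by Hansen [9]. Our dimension bound for critical points is in the spirit of Drusvyatskiy and Lewis [7]. Replacing generic parameters by explicit doubly exponential sequences follows Koiran [13].

## 2 Model

A game has players $N=\{1,\dots,n\}$, finite action sets, and rational payoffs given as a full table. The number $n\ge3$ is fixed. An *agreement* is a distribution $\mu$ over action profiles. We consider two regimes.

- In the *independent regime*, agreements are product distributions. A coalition $S$ deviates by changing its members' mixed strategies.
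- In the *correlated regime*, agreements are arbitrary. A coalition deviates by pooling its recommendations and passing them through a stochastic kernel $\eta$. This yields $\nu(a'_S,a_{-S})=\sum_{a_S}\mu(a_S,a_{-S})\,\eta(a'_S\mid a_S)$.

**Definition 2.1.** A non-empty coalition $S$ *blocks* $\mu$ if it has a deviation $\nu$ that is

- *improving:* every member of $S$ strictly prefers $\nu$ to $\mu$;
- *stable:* no coalition $R\subsetneq S$ blocks $\nu$.

An agreement is *self-enforcing* if no $S\ne N$ blocks it. It is *coalition-proof* if no coalition blocks it.

This is the concept of [3] in the independent regime and that of [17] in the correlated regime. An agreement is coalition-proof exactly when it is self-enforcing and no self-enforcing agreement is strictly better for everyone.

Player $i$ is *obedient* if $\{i\}$ does not block. If $|S|\ge2$, all members are obedient at a stable deviation. For a pair, stability means just this. Two successive deviations by $S$ form a deviation by $S$.

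### 2.1 Complexity classes

A $\Sigma_k$ formula has $k$ alternating blocks of real quantifiers, the first existential, followed by a Boolean combination of polynomial inequalities with integer coefficients. The class $\Sigma_k\mathbb R$ consists of the problems that reduce in polynomial time to deciding $\Sigma_k$ sentences. Their complements form $\Pi_k\mathbb R$. In particular, $\Sigma_1\mathbb R=\exists\mathbb R$ and $\Sigma_2\mathbb R=\exists\forall\mathbb R$; see [18].

A $\Sigma_k^+$ formula is a $\Sigma_{k+1}$ formula whose polynomials are affine in the variables of the last block. Here polynomials are written as sums of monomials with unary exponents. We denote the resulting classes by $\Sigma_k^+\mathbb R$ and $\Pi_k^+\mathbb R$. Since signs of real variables can simulate Boolean variables,
$$\Pi_k\mathbb R\cup\Pi^p_{k+1}\subseteq\Pi_k^+\mathbb R\subseteq\Pi_{k+1}\mathbb R .$$

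## 3 Verification

**Theorem 3.1.** *For every $n\ge3$, deciding whether a given rational agreement is coalition-proof is $\Pi_{n-2}\mathbb R$-complete in the correlated regime and $\Pi^+_{n-2}\mathbb R$-complete in the independent regime. Hardness holds even if the agreement is a pure action profile.*

The upper bounds follow by unfolding the definition (Appendix A). For hardness, we build a game whose relevant profiles form a ladder with rungs $n+1,n,\dots,2$.

To step down to rung $k$, all of the players $1,\dots,k$ must act together. In doing so, player $k$ picks a mixed strategy, which serves as a block of real variables. She loses from any further descent, so she joins no further deviation and her block stays fixed. On the bottom rung, players 1 and 2 play a game that evaluates a formula.

The main difficulty is that a correlated deviation can spread probability over several rungs. We deal with it in Appendix B.

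**Example 3.2 (Four players).** The grand coalition can step to rung 4 and choose $x_4$. Players 1, 2, 3 can then step to rung 3 and choose $x_3$. Their step is stable exactly when a formula $W(x_3,x_4)$ holds, since otherwise players 1 and 2 move on. Hence the first step is stable exactly when no such $x_3$ exists. The initial profile is coalition-proof if and only if $\forall x_4\,\exists x_3\,W(x_3,x_4)$.

**Corollary 3.3.** *Checking a coalition-proof Nash equilibrium is hard for both $\Pi_{n-2}\mathbb R$ and $\Pi^p_{n-1}$.*

## 4 Existence

**Theorem 4.1.** *Let $n\ge3$. In the correlated regime, the existence of a self-enforcing agreement is $\Sigma_{n-2}\mathbb R$-complete. The existence of a coalition-proof agreement is $\Sigma_{n-2}\mathbb R$-hard and belongs to $\Sigma_{n-1}\mathbb R$. The same holds in the independent regime with $\Sigma^+$ in place of $\Sigma$.*

The two existence problems would coincide if the set of self-enforcing agreements were always closed. It is not, and Pareto optimality can carry a whole extra block of quantifiers.

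**Theorem 4.2.** *Deciding whether a three-player game has a coalition-proof agreement is $\exists\forall\mathbb R$-complete in the correlated regime and $\exists\forall\mathbb R$-hard in the independent regime.*

To prove this, we reduce the existential block of a sentence to finitely many candidates and place them on a downward-sloping line of payoffs. Each candidate that can be refuted gets a short half-open segment of improvements. A Pareto optimal point then exists exactly when some candidate cannot be refuted. The proofs are in Appendices C and D.

Some questions remain open. We have not determined the exact complexity of existence for $n\ge4$, or for three players in the independent regime. Our reductions also rely on exact indifferences, and so they leave approximate versions of the definition unresolved.

## Appendix A. Upper Bounds

We express "$S$ blocks $\mu$" by a formula of polynomial size with free variables $\mu$. For a single player, no quantifiers are needed.

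In the correlated regime, a pair blocks exactly when a system of weak and strict inequalities, linear in $\eta$, is feasible. By Motzkin's transposition theorem, both this condition and its negation are existential. For $|S|\ge3$, blocking says that there is an improving deviation that no smaller coalition blocks. By induction, this is a $\Sigma_{|S|-2}$ formula.

In the independent regime, a pair blocks exactly when it has two mixed strategies and two numbers $v_i$ with the following properties. Each $v_i$ exceeds $i$'s current payoff. Every action of $i$ yields at most $v_i$, and it either yields $v_i$ or has probability zero. These conditions are affine in the unknowns. The same induction gives a $\Sigma^+_{|S|-2}$ formula.

This proves membership in Theorem 3.1. Quantifying over $\mu$ gives the upper bounds for the existence of coalition-proof agreements. The existence of a self-enforcing agreement is expressed by the formula for $S=N$ without the improvement condition.

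## Appendix B. Proof of Theorem 3.1

The proof has two parts. Lemma B.1 shows that blocking simulates quantifiers, and Lemma B.2 encodes formulas.

### B.1 The ladder game

A *test game* consists of finite sets $B_1,\dots,B_n$ and functions $g_1,g_2:B_1\times\dots\times B_n\to[-1,1]$ with $g_2>0$. Mixed strategies $x_j\in\Delta(B_j)$, $j\ge3$, induce a game $G(x)$ between players 1 and 2.

Call $G(x)$ *profitable* if it has an equilibrium with a positive payoff to player 1. The equilibrium is Nash or correlated, according to the regime. Define
$$W_3(x_3,\dots,x_n)\iff G(x)\text{ is not profitable},$$
$$W_k(x_k,\dots,x_n)\iff\neg\exists x_{k-1}\,W_{k-1}(x_{k-1},\dots,x_n),\qquad 4\le k\le n+1.$$

In the *ladder game*, a *move* of player $j$ is either an element of $B_j$ or an integer *label* $\ell$ with $\max\{j,2\}<\ell\le n+1$. Players 1 and 2 also choose *tags* from finite sets. Tags do not affect payoffs and are needed only in later appendices.

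Put $M=2n+2$. The payoffs are as follows.

- A profile is on *rung* $k\in\{3,\dots,n+1\}$ if all $j<k$ play label $k$ and all $j\ge k$ play in $B_j$. Players $j\le k$ get $-k$, and the others get $-M$.
- A profile is on *rung* 2 if every $j$ plays in $B_j$. Players $j=1,2$ get $-3+g_j$, and the others get $-M$.
- Any other profile is *off* the ladder, and everyone gets $-M$.

Fix $k\ge3$ and let $E$ be the event that all $j\ge k$ play in $B_j$. An agreement is *$k$-regular with data* $x=(x_k,\dots,x_n)$ if:

1. players $1,\dots,k-1$ always play a common label $\ell\ge k$, and player $k$ (if $k\le n$) plays in $B_k$ when $\ell=k$ and plays $\ell$ otherwise;
2. $E$ has positive probability and, given $E$, players $j\ge k$ play according to $x_k\times\dots\times x_n$;
3. tags are independent of moves.

Thus $E$ is the event of being on rung $k$. In the independent regime, we also require that $E$ have probability one. Write $J_k=\{1,\dots,k\}$.

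**Lemma B.1.** *Let $\mu$ be $k$-regular with data $x$, where $3\le k\le n+1$. Among coalitions $S\subseteq N$ with $S\subsetneq J_k$, only $J_{k-1}$ can have an improving deviation. It blocks $\mu$ if and only if $W_k(x)$ is false.*

In particular, a $k$-regular deviation by $J_k$ is stable if and only if $W_k(x)$ holds.

*Proof.* We use induction on $k$. All deviations that we construct use constant tags.

*Step 1: no deviation by $S\subsetneq J_k$ raises anyone's payoff outside $E$.* Some player of $J_k$ keeps her move.

If the common label is $\ell>k$, she plays $\ell$. The only reachable rung is then $\ell$, so any change of moves leads off the ladder.

If the label is $k$ and $E$ fails, some $j>k$ plays a label. The non-deviator allows only rungs at most $k$, and $j$ excludes these. The profile stays off the ladder.

On $E$, player $k$ gets her largest payoff, so she belongs to no improving coalition. If $S\subsetneq J_{k-1}$, a non-deviator plays label $k$ on $E$, and nobody gains there either. This proves the first claim.

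*Step 2: if $W_k(x)$ is false, then $J_{k-1}$ blocks.* Let $k\ge4$ and pick $x_{k-1}$ satisfying $W_{k-1}$. When told label $k$, players $j<k-1$ switch to label $k-1$ and player $k-1$ draws from $x_{k-1}$. Otherwise they obey. Each member gains 1 on $E$ and loses nothing elsewhere. The result is $(k-1)$-regular and hence stable by induction.

For $k=3$, the pair plays a profitable equilibrium of $G(x)$ when told label 3 and obeys otherwise. Both gain, since $g_2>0$. A unilateral switch within $B_i$ matters only on $E$, where it does not pay. Any other change of move leads off the ladder. So the deviation is stable.

For the converse, let $\nu$ be an improving stable deviation by $J_{k-1}$. We show that $W_k(x)$ is false.

*Step 3: the independent regime.* Under $\nu$, the members of $J_{k-1}$ play best replies. Each move of player 1 or 2 is compatible with exactly one rung.

Suppose player 1 used moves for two different rungs. Player 2 would match one of them with probability at most $1/2$. That move would yield less than $-M/2\le-k$, contradicting improvement.

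So player 1's moves correspond to a single rung. This is rung $k-1$, and it has positive probability, since player $k-1$ gains. It gives every member more than $-M$, so no member uses a move incompatible with it. Thus $\nu$ is concentrated on rung $k-1$. For $k=3$, it is a profitable equilibrium of $G(x)$. For $k\ge4$, its data satisfy $W_{k-1}$ by induction.

*Step 4: the correlated regime.* By regularity, given $E$, the actions of $J_{k-1}$ under $\nu$ are independent of those of the other players.

*Case $k=3$.* Switches within $B_i$ matter only on rung 2. By obedience, the pair's moves conditional on rung 2 form a correlated equilibrium of $G(x)$. Player 1 can gain only on rung 2, so this rung has positive probability and the equilibrium is profitable.

For $k\ge4$, let $p$ be the probability of rung $k-1$ under $\nu$, and let $q$ be the total probability of lower rungs. Player $k-1$ gains, so Step 1 gives
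$$p>(M-k)\,q\ge0. \tag{1}$$

*Case $k=4$.* Let $H$ be the event that players 1 and 2 are told neither a common label $\ell\ge4$ nor a pair in $B_1\times B_2$. Let $H'\subseteq H$ be the event that, in addition, all $j\ge3$ play in $B_j$. It contains rung 3 and so has positive probability. Given $H'$, the moves of players $j\ge3$ have law $x_3\times x$ for some $x_3$.

Suppose $G(x_3,x)$ is profitable. Let the pair play a profitable equilibrium on $H$ and keep its moves elsewhere. On $H'$, its payoffs were at most $-3$ and now exceed $-3$ on average. On $H\setminus H'$, the profile was and remains off the ladder. So the deviation is improving.

A switch within $B_i$ does not pay on the old part of rung 2, by obedience at $\nu$. It does not pay on the new part either. Any other unilateral change of move leads off the ladder. Thus the pair blocks $\nu$, a contradiction. Hence $W_3(x_3,x)$ holds.

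*Case $k\ge5$.* Let $H$ be the event that the members of $J_{k-2}$ are not told a common label $\ell\ge k$. Let $H'\subseteq H$ be the event that, in addition, all $j\ge k-1$ play in $B_j$. It contains all rungs below $k$. Given $H'$, the moves of players $j\ge k-1$ have law $x_{k-1}\times x$ for some $x_{k-1}$.

Suppose $W_{k-1}(x_{k-1},x)$ is false, and pick $x_{k-2}$ satisfying $W_{k-2}$. On $H$, let players $j<k-2$ play label $k-2$ and let player $k-2$ draw from $x_{k-2}$. Elsewhere they keep their moves. The result is $(k-2)$-regular and hence stable by induction.

Each member gains 1 where the profile was on rung $k-1$. She loses at most $k-4$ where it was on a lower rung, and nothing elsewhere. By (1), $p>(k-4)q$. Thus $J_{k-2}$ blocks $\nu$, a contradiction. Hence $W_{k-1}(x_{k-1},x)$ holds. ∎

### B.2 Encoding formulas

**Lemma B.2.** *Let $Q\subseteq[0,\frac14]^2$ be defined by a $\Sigma_{n-2}$ formula in the correlated regime, or by a $\Sigma^+_{n-2}$ formula in the independent regime. One can construct in polynomial time a test game with two distinguished coordinates $\alpha,\beta$ of $x_n$ such that*
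$$Q=\{(\alpha(x_n),\beta(x_n)):W_n(x_n)\}.$$

*Proof.* Write the formula as $\exists y_nV_n$, where $V_k=\neg\exists y_{k-1}V_{k-1}$ for $k\ge4$. In the correlated regime, $V_3$ is quantifier-free. In the independent regime, $V_3=\neg\exists w\,\psi$, where the polynomials in $\psi$ are affine in $w$.

A point of a simplex with coordinates $d,p_i^+,p_i^-$ is *valid* if $d>0$. It then encodes the vector with entries $(p_i^+-p_i^-)/d$. The simplex of player $n$ has the two extra coordinates $\alpha,\beta$. Every real vector can be encoded, together with any $\alpha,\beta\in[0,\frac14]$.

We arrange the bottom of the recursion so that two properties hold:

- if $j$ is the largest index for which $x_j$ is invalid, then $W_j$ is false;
- if all $x_j$ are valid, the bottom predicate agrees with the given formula.

Invalid points then never serve as witnesses. By induction on $k$, the predicate $W_k$ agrees with $V_k$ on valid arguments, which gives the lemma.

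*The correlated regime.* Let $x_4,\dots,x_n$ encode $y_4,\dots,y_n$, and let $z$ list their coordinates together with $\alpha,\beta$. Consider the condition

> all of $x_4,\dots,x_n$ are valid and $\exists y_3V_3$, or the largest invalid index is even.

It is existential in $z$. By the Tseitin reduction [18], it is equivalent to $\exists y\,f(z,y)=0$ for an efficiently computable polynomial $f\ge0$ of degree at most 4.

Let $x_3$ encode $y$, with denominator $d$, and put $F=d^4f$. This is a polynomial of degree at most 8 in the coordinates of $x$. It suffices to build a test game that is profitable exactly when
$$d=0\quad\text{or}\quad F(x)>0. \tag{2}$$
Indeed, $\exists x_3W_3$, with $\alpha,\beta$ held fixed, is then the displayed condition. Its parity clause makes $W_j$ false at the largest invalid index.

Write $F=\sum_mc_m\,m(x)$, summing over all monomials of degree at most 8. For each non-constant $m$, fix a factorization $m=\xi\,m'$, where $\xi$ is a coordinate of $x$. For a vector $w\ge0$ indexed by monomials, put
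$$e_m(w)=w_m-\xi\,w_{m'},\qquad Z(w;m,\pm)=\frac1L\Big(\sum_{\tilde m}c_{\tilde m}w_{\tilde m}\pm K\,e_m(w)\Big).$$
Here $K=8\sum_m|c_m|$, and $L$ is large enough that all entries of $Z$ lie in $[-1,1]$.

Let $\delta=\max_m|e_m(w)|$, and let $w_1$ be the weight of the constant monomial. Since $\xi\in[0,1]$, induction on the degree gives $|w_m-w_1m(x)|\le8\delta$. Hence
$$\min_{m,\pm}Z(w;m,\pm)\le w_1F(x)/L, \tag{3}$$
with equality if $w$ is proportional to $(m(x))_m$. Thus the zero-sum game $Z$ has a positive value exactly when $F(x)>0$.

In the test game, player 1 chooses a monomial or an extra action $\star$, on which $Z=0$. The actions of player 2 and the payoffs are:

| action of player 2 | $g_1$ | $4g_2$ |
|---|---|---|
| $(m,\pm)$ | $Z$ | $3-Z$ |
| yes | $1$ | $1+2\cdot\mathbf 1_\star$ |
| no | $0$ | $1+2\cdot\mathbf 1_\star+d$ |

The entries are affine in $x$. They are realized by replacing each coordinate with the indicator of the corresponding action.

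If $d=0$, then $(\star,\text{yes})$ is a profitable equilibrium. If $F(x)>0$, so is a saddle point of $Z$: player 2 gets $4g_2\ge2\ge1+d$ there, and $\star$ gives player 1 only zero.

Now let $d>0$ and $F(x)\le0$, and consider a correlated equilibrium. The action "yes" is strictly dominated, and "no" gives player 1 zero. When $(m,\pm)$ is recommended, it minimizes $Z$ against the conditional law of player 1's action. By (3), her conditional payoff is at most zero. This proves (2).

*The independent regime.* Let $x_3,\dots,x_n$ encode $y_3,\dots,y_n$. We need $G(x)$ to be profitable exactly when

> all $x_j$ are valid and $\exists w\,\psi$, or the largest invalid index is odd.

We first turn this condition into a complementarity system. Multiplying an unknown $w$ by an encoded number is expressed by $d\,w'=(p_i^+-p_i^-)\,w$, with a new unknown $w'$. Expanding each monomial one factor at a time, we obtain a negation-free formula. Its atoms are $\Lambda\ge0$ or $\Lambda>0$, where $\Lambda$ is affine in the unknowns with coefficients affine in $x$.

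Multiply constant terms by a new unknown $w_0$. Add an unknown $\varepsilon>0$, require $w_0\ge\varepsilon$, and replace $\Lambda>0$ by $\Lambda-\varepsilon\ge0$. Next, give each subformula an unknown $r\ge0$, and impose:

- $\Lambda+r\ge0$ for an atom $\Lambda\ge0$;
- $r=r'+r''$ for a conjunction;
- $r+s'\ge r'$, $r+s''\ge r''$, and $s's''=0$ for a disjunction, with new unknowns $s',s''\ge0$.

One can have $r=0$ exactly when the subformula is true. Require $r=0$ for the whole formula. After adding slack variables and splitting signed unknowns, the condition becomes the solvability of
$$A(x)\,w=0,\qquad w\ge0,\qquad w_\varepsilon>0,\qquad w_cw_{c'}=0\ \text{ for }\{c,c'\}\in\mathcal P. \tag{4}$$
Here $A$ is affine in $x$, and $\mathcal P$ is a family of disjoint pairs not containing $\varepsilon$. We add a dummy pair if $\mathcal P$ is empty.

In the test game, player 2 names an unknown or a pair $P\in\mathcal P$. Player 1 *bans* a member of some pair, or *challenges* a row $i$ of $A$ with a sign.

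- If player 2 names an unknown $c$, she gets $-1$ if $c$ is banned and 0 otherwise. Player 1 gets $\mathbf 1[c=\varepsilon]$, plus $\pm A_{ic}(x)$ if she challenges.
- If player 2 names $P$, she gets $1/|\mathcal P|-\mathbf 1[\text{a member of }P\text{ is banned}]$. Player 1 gets 0.

Rescale $g_1$, and shift and rescale $g_2$, to meet the requirements on a test game.

Given a solution of (4), normalize it to a mixed strategy of player 2. Let player 1 pick a pair uniformly and ban a member of zero weight. This is an equilibrium in which player 1 gets $w_\varepsilon>0$.

Conversely, take an equilibrium with a positive payoff to player 1. Let $w$ be the probabilities of naming the unknowns. Then $w\ne0$, so naming a pair yields player 2 at most 0. Every pair therefore receives a ban with probability at least $1/|\mathcal P|$, and player 1 always bans.

Since challenges do not pay, $A(x)w=0$. Player 1's payoff is $w_\varepsilon$, so $w_\varepsilon>0$. An unknown banned with positive probability is strictly worse for player 2 than $\varepsilon$, and so it has weight zero. Thus $w$ solves (4). ∎

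*Proof of Theorem 3.1.* Given a sentence, let $Q$ be the whole square if it is true and empty otherwise. Apply Lemma B.2. The pure profile in which everyone plays label $n+1$ is $(n+1)$-regular. By Lemma B.1, it is coalition-proof exactly when $W_{n+1}$ holds, that is, when the sentence is false. Membership was shown in Appendix A. ∎

## Appendix C. Proof of Theorem 4.1

We modify the ladder game so that only rung $n$ can be self-enforcing. Give player 1 a tag $a\in\{0,1\}$ and player 2 a tag $h\in\{0,1\}$. Give player $n$ two new actions: *exit* with a bit $h'\in\{0,1\}$.

Without exit, the payoffs are unchanged. Let $\chi=1$ if $h=h'$ and $\chi=-1$ otherwise. On exit, the payoffs are
$$u_1=-M+a(3h-2),\qquad u_2=-M+a+\chi,\qquad u_n=-n-\chi,$$
and the other players get $-M$. The arguments below apply in both regimes.

**Lemma C.1.** *If player $n$ is obedient, then almost surely she exits or the profile is on rung $n$. In a self-enforcing agreement, she never exits.*

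*Proof.* Exit with a fair bit gives her $-n$ in expectation. Without exit, she gets $-n$ on rung $n$ and less elsewhere. This proves the first claim.

Suppose exit has positive probability in a self-enforcing $\mu$, and condition on exit. Players 2 and $n$ can each randomize their bit, so $\mathbb E\chi=0$. It follows that $h$ is fair, or player $n$ would gain. Likewise, $h'$ is fair given any recommendation to player 2.

Player 1 can choose $a=0$, so $\mathbb E[a(3h-2)]\ge0$. This gives $\mathbb Ea\le3/4$. Also, $\mathbb E[a(3h-2)]\le\mathbb Eh=1/2$.

Let players 1 and 2 set $a=h=1$ and keep the rest of their recommendations. Their payoffs on exit rise to $-M+1$ on average, so both gain.

A further change of $a$ or $h$ does not pay. The rest of a player's action enters her payoff through a separate additive term, so a profitable change there would already have been profitable at $\mu$. Thus the pair blocks $\mu$, a contradiction. ∎

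*Proof of Theorem 4.1.* Let $\mu$ be self-enforcing. By Lemma C.1, it is concentrated on rung $n$. Let $x_n$ be the marginal of player $n$.

Making the tags constant is a deviation by $J_{n-1}$ that preserves payoffs and gives an $n$-regular agreement. Coalitions without player $n$ cannot cause exit, so Lemma B.1 applies to them. If $W_n(x_n)$ were false, $J_{n-1}$ would therefore block $\mu$.

Conversely, let $W_n(x_n)$ hold. Take the agreement on rung $n$ with data $x_n$, with $a=0$, and with an independent fair $h$. By Lemma B.1, no coalition without player $n$ blocks it. Player $n$ is obedient, since $h$ is fair.

In a stable deviation by a larger coalition containing $n$, she exits or the profile is on rung $n$. The other members then get at most $-n$ and do not gain. So the agreement is coalition-proof.

Thus self-enforcing and coalition-proof agreements both exist exactly when $\exists x_nW_n(x_n)$. Lemma B.2 and Appendix A complete the proof. ∎

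## Appendix D. Proof of Theorem 4.2

A point of $Q\subseteq\mathbb R^2$ is *undominated* if no point of $Q$ is strictly larger in both coordinates. Lemma D.1 reduces the existence of such a point to our problem, and Lemma D.3 shows that it is hard to decide.

**Lemma D.1.** *Given an existential formula for $Q\subseteq[0,\frac14]^2$, one can construct in polynomial time, in either regime, a three-player game that has a coalition-proof agreement if and only if $Q$ has an undominated point.*

*Proof.* Apply Lemma B.2 with $n=3$ and take the game of Appendix C. Let $I_\alpha,I_\beta$ be the indicators of player 3's two distinguished actions.

Each player $i\in\{1,2\}$ gets a further tag $b_i\in\{0,1\}$. The other player of the pair gets a tag $c_i\in\{0,1\}$, with which she inspects $b_i$. Add the following *side payoffs*:

- players 1, 2, 3 receive $b_2$, $I_\alpha$, $b_1$, respectively;
- each $i\in\{1,2\}$ pays her inspector $c_i(b_i-I_\beta)$;
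- player 3 loses 1 if she does not exit and $c_1+c_2>0$.

Side payoffs do not involve $a,h,h'$. Hence the proof of Lemma C.1 applies unchanged. It also shows that $c_1=c_2=0$ whenever an obedient player 3 does not exit.

For $x\in\Delta(B_3)$ with distinguished coordinates $\alpha,\beta$, let $\mu_x$ be the product agreement on rung 3 with data $x$ and the following *standard tags*. We set $a=c_1=c_2=0$, the bit $h$ is fair, and each $b_i$ has mean $\beta$; all are independent. The payoffs at $\mu_x$ are
$$(-3+\beta,\ -3+\alpha,\ -3+\beta). \tag{5}$$

*Claim 1: if $W_3(x)$ holds, then $\mu_x$ is self-enforcing.* Inspection has expected value zero and $h$ is fair, so no single player gains. Consider stable deviations by pairs.

For $\{2,3\}$, obedience of player 2 gives $\mathbb E[\chi\,\mathbf 1_{\rm exit}]\ge0$. Since $b_1$ is unchanged, player 3 does not gain.

For $\{1,3\}$, the tags $b_2$ and $c_1=0$ are unchanged, and $c_2=1$ occurs only on exit. Apart from $b_2$, player 1 gets $-3$ on rung 3 and at most $-M+2<-3$ on exit. She does not gain.

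For $\{1,2\}$, each inspector can choose $c_i=0$ and each payer can choose $b_i=0$. So both transfers have mean zero. An inspector can also choose $c_i=1$, so $\mathbb Eb_i\le\beta$. Thus side payoffs do not increase. An improving stable deviation would then also block in the ladder game, contrary to Lemma B.1.

*Claim 2: every self-enforcing $\mu$ has payoffs at most (5) for some $x$ with $W_3(x)$.* Such a $\mu$ is concentrated on rung 3 and has $c_1=c_2=0$. Let $x$ be the marginal of player 3. Obedience of the inspectors gives $\mathbb Eb_i\le\beta$, which is the payoff bound.

If $W_3(x)$ were false, players 1 and 2 could ignore their recommendations and play a profitable equilibrium of $G(x)$ with standard tags. This deviation would be improving and stable.

Now, if $W_3(x)$ holds and $(\alpha,\beta)$ is undominated in $Q$, the two claims show that $\mu_x$ is coalition-proof. If $Q$ has no undominated point, then every self-enforcing agreement is strictly worse for all players than some self-enforcing $\mu_{x'}$. ∎

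We need a standard way to make small parameters explicit; compare [13]. A property of $(\varepsilon_1,\dots,\varepsilon_r)$ holds *eventually* if it holds for all small $\varepsilon_1>0$, all $\varepsilon_2>0$ that are small given $\varepsilon_1$, and so on.

**Lemma D.2.** *Consider formulas $\Phi(\varepsilon_1,\dots,\varepsilon_r)$ of length $L$ with a bounded number of quantifier blocks. There is a polynomial $T=T(L)$ such that, if $\Phi$ holds eventually, then it holds at $\varepsilon_i=2^{-2^{iT}}$.*

*Proof.* By quantifier elimination [2, Chapter 14], $\Phi$ is equivalent to a Boolean combination of sign conditions on integer polynomials. Their degrees and coefficient bit lengths are at most $D=2^{\mathrm{poly}(L)}$.

Order monomials lexicographically, comparing the exponent of $\varepsilon_r$ first. Eventually, a non-zero polynomial has the sign of the coefficient of its lowest monomial.

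At the stated point, if $2^T\ge4D$, the ratio of any higher monomial to the lowest one is at most $2^{-2^{T-1}}$. There are at most $(D+1)^r$ monomials, with coefficients at most $2^D$ in absolute value. For a suitable polynomial $T$, all signs are therefore the eventual ones. ∎

**Lemma D.3.** *It is $\exists\forall\mathbb R$-hard to decide whether a set $Q\subseteq[0,\frac14]^2$, given by an existential formula, has an undominated point.*

*Proof.* Let $C=[-1,1]^m$. Building on [11], it is shown in [18] that deciding
$$\exists x\in C\ \forall y\in C\ \ \theta(x,y)$$
is $\exists\forall\mathbb R$-complete, where $\theta$ is built from strict inequalities by conjunctions and disjunctions.

The negation of $\theta$ uses only weak inequalities. Introduce a variable for each subterm and subformula, representing the connectives by minima and maxima, and add squared slack variables. This expresses $\neg\theta$ by quadratic equations whose auxiliary variables are bounded by $2^{\mathrm{poly}}$.

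Sum the squares of these equations, rescale the variables, and enlarge $m$. We obtain a polynomial $f\ge0$ such that the sentence is true exactly when
$$\varphi(x)=\min_{y\in C}f(x,y)$$
is positive somewhere on $C$.

*Candidates.* Let $\mathcal N(\cdot)$ denote the normal cone of $C$. For $\rho\in\mathbb R^m$, let $K(\rho)$ be the set of $x\in C$ for which there are $v\in\mathbb R$, points $y_0,\dots,y_m\in C$, and convex weights $\lambda_i$ with
$$f(x,y_i)=v,\qquad-\nabla_yf(x,y_i)\in\mathcal N(y_i),\qquad\sum_i\lambda_i\nabla_xf(x,y_i)-\rho\in\mathcal N(x). \tag{6}$$
This is an existential formula of polynomial size, because the $y_i$ need only be critical points.

Every maximizer of $\varphi(x)-\rho\cdot x$ on $C$ belongs to $K(\rho)$. Indeed, by Danskin's theorem, the derivative of $\varphi$ in direction $u$ is the minimum of $\nabla_xf(x,y)\cdot u$ over minimizers $y$. At a maximizer, this is at most $\rho\cdot u$ for every feasible $u$. By separation, the convex hull of these gradients meets $\rho+\mathcal N(x)$. Carathéodory's theorem gives (6).

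*The set $K(\rho)$ is generically finite.* Consider $\mathcal K=\{(x,\rho):x\in K(\rho)\}$. By semialgebraic choice and smooth cell decomposition [19], it is a finite union of $C^2$ manifolds on which the witnesses in (6) are $C^2$ functions. We may assume that, on each manifold, $x$ and every $y_i$ stay in the relative interiors of fixed faces of $C$.

Normal vectors are orthogonal to the corresponding faces. Differentiating $f(x,y_i)=v$ along a manifold therefore gives $dv=\nabla_xf(x,y_i)\cdot dx$. Averaging with the weights $\lambda_i$ gives $dv=\rho\cdot dx$.

Hence the non-degenerate form $\sum_jd\rho_j\wedge dx_j$ vanishes on the tangent spaces, which forces their dimension to be at most $m$. So $\dim\mathcal K\le m$. Consequently, $K(\rho)$ is finite outside a semialgebraic set of dimension less than $m$.

*Choosing parameters.* Consider the following two properties of $(\rho,\pi,\delta)\in\mathbb R^{2m+1}$:

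1. if $\varphi$ is positive somewhere on $C$, then it is positive somewhere on $K(\rho)$;
2. $|\pi\cdot x-\pi\cdot x'|>\delta$ for all distinct $x,x'\in K(\rho)$.

Both hold eventually. The first holds for small $\rho$, because $K(\rho)$ contains the maximizers above. For the second, note that a non-zero polynomial is eventually non-zero. So $K(\rho)$ is eventually finite, then $\pi$ eventually separates its points, and finally $\delta$ is small enough.

These properties are expressed by a formula of polynomial length with a bounded number of blocks. Fix the values of $(\rho,\pi,\delta)$ given by Lemma D.2. They have short existential definitions by repeated squaring.

*The set $Q$.* Let $Q$ consist of the points
$$\Big(\tfrac18+\pi\cdot x+s,\ \ \tfrac18-\pi\cdot x+s\Big),\qquad x\in K(\rho),$$
where either $s=0$, or $0\le s<\delta$ and $\varphi(x)=0$. The condition $\varphi(x)=0$ means $\exists y\in C\ f(x,y)=0$, so $Q$ is existentially defined. Taking $T$ large ensures that $Q\subseteq[0,\frac14]^2$.

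By property 2, a point can be dominated only by a point with the same $x$. If $\varphi(x)=0$, then $s$ can always be increased. If $\varphi(x)>0$, there is a single point with this $x$, and it is undominated. By property 1, $Q$ has an undominated point exactly when the sentence is true. ∎

*Proof of Theorem 4.2.* Lemmas D.1 and D.3 give hardness in both regimes. In the correlated regime, membership in $\Sigma_2\mathbb R=\exists\forall\mathbb R$ follows from Appendix A. ∎
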